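# Finite-Length Scaling for Polar Codes: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a binary-input memoryless output-symmetric channel, and let the rate $R$ of a polar code approach the capacity $I(W)$ while the sum of the Bhattacharyya parameters of the information-carrying sub-channels stays below a fixed value. Hassani, Alishahi and Urbanke proved that the block-length must grow at least like $(I(W)-R)^{-3.579}$, and that a block-length of order $(I(W)-R)^{-6}$ suffices. The existing proofs of both exponents depend on computer calculations. We give a short proof of both that can be checked by hand. Each exponent comes from one closed-form test function, and each is carried over to the rate by averaging a pointwise inequality.

## I. Introduction

Polar codes achieve the capacity of every binary-input memoryless output-symmetric (BMS) channel [1]. For a fixed error probability, the best codes need a block-length $N$ of order $(I(W)-R)^{-2}$. The main result of Hassani, Alishahi and Urbanke [2] places the corresponding exponent for polar codes between $3.579$ and $6$.

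The lower bound in [2], which builds on [3], uses Sturm chains to certify the concavity of a polynomial of degree $2048$ and to minimize a ratio of polynomials of degrees $4096$ and $2048$. We know of no simpler published proof. The upper bound combines a numerical maximization with a two-stage construction and an analysis of the runs of a Bernoulli sequence.

The upper exponent was later lowered in [4], to $4.714$ by Mondelli, Hassani and Urbanke [5], and to $4.63$ in [6]. The reduction in [5] is much shorter than that of [2], but all these works obtain their exponents by computer. The proofs in [7] and [8] need no computer, but give only a large or unspecified exponent.

We keep the test-function method of [2], [3], including their use of concavity to compare a general channel with the binary erasure channel (BEC). From [5] we take the idea of tracking a small power of the Bhattacharyya parameter, which we phrase as a drift inequality (compare [9]). What is new here is the pair of test functions, their elementary verification, and the shorter passage to the rate. No lemma of these papers is used. We rely only on the standard facts (1)–(4) below.

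### A. Preliminaries

Logarithms are to base $2$, and $h_2$ is the binary entropy function. Send a uniform bit through $W$, and let the random variable $p\in[0,\frac12]$ be the posterior probability of the less likely input. The error probability, entropy and Bhattacharyya parameter of $W$ are
$$E(W)=\mathbb E[p],\qquad H(W)=\mathbb E[h_2(p)],\qquad Z(W)=\mathbb E\big[2\sqrt{p(1-p)}\big],$$
and $I(W)=1-H(W)$. The bounds $4p(1-p)\le h_2(p)\le 2\sqrt{p(1-p)}$ and Jensen's inequality give
$$Z(W)^2\le H(W)\le Z(W),\qquad E(W)\le Z(W)\le 2\sqrt{E(W)}. \tag{1}$$

### B. Channel Transform

Arıkan's transform splits $W$ into a worse BMS channel $W^0$ and a better one $W^1$. With $h=H(W)$ and $z=Z(W)$, we have (see [1] and [10, Theorem 4.141, Exercise 4.62])
$$H(W^0)=h+t,\qquad H(W^1)=h-t\qquad\text{for some } t\in[0,\,h(1-h)], \tag{2}$$
$$z\sqrt{2-z^2}\le Z(W^0)\le 2z-z^2,\qquad Z(W^1)=z^2. \tag{3}$$

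### C. Polarization Process

Set $W_0=W$, and let $W_{n+1}$ be $(W_n)^0$ or $(W_n)^1$ according to an independent fair coin. For $N=2^n$, the channel $W_n$ is uniformly distributed over the sub-channels $W_N^{(i)}$, $0\le i<N$. We write $H_n=H(W_n)$ and $Z_n=Z(W_n)$. By (2), $\mathbb E[1-H_n]=I(W)$ for every $n$.

### D. Polar Codes

The set of good indices $\mathcal I_{N,R}$ consists of the $\lceil NR\rceil$ indices with the smallest $E(W_N^{(i)})$. Under successive cancellation (SC) decoding [1],
$$\Pr(\text{block error})\le\sum_{i\in\mathcal I_{N,R}}E(W_N^{(i)})\le\sum_{i\in\mathcal I_{N,R}}Z(W_N^{(i)}). \tag{4}$$

## II. Problem Formulation

The quantities $\mathbb E[H_n(1-H_n)]$ and $\mathbb E[Z_n(1-Z_n)]$ measure how much remains un-polarized after $n$ steps.

**Question 1.** Which exponential bounds on these quantities hold for all BMS channels?

**Question 2.** If a sum in (4) must stay below $P_{\rm e}$, how does $N$ scale with $I(W)-R$?

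Section III motivates the test functions. Sections IV-A and IV-B address Question 1, and Section IV-C addresses Question 2.

## III. Heuristic Choice of the Test Functions

Put $u=u(z)=z(1-z)$, and define the polar operator by
$$Tf(z)=\tfrac12\big[f(z^2)+f(2z-z^2)\big]=\tfrac12\big[f(z-u)+f(z+u)\big].$$
Our test functions are
$$F(z)=u^{3/4}-\tfrac38\,u,\qquad g(z)=(z-z^3)^{2/3}.$$
The rest of this section is motivation and is not used in the proofs.

For the lower bound we need a concave $F$ with $TF\ge0.824\,F$. For $u^{3/4}$ alone, the ratio $TF/F$ is about $0.841$ at the endpoints but only $0.806$ at the center. Since $Tu=(1-u)u$, subtracting a multiple of $u$ raises the ratio at the center and spends some of the surplus near the endpoints.

For the upper bound, the difficulty is that (3) only confines $y=Z(W^0)$ to an interval. However, $g(y)$ is a weighted geometric mean of $y^2$ and $1-y^2$. The AM–GM inequality therefore bounds it by an affine function of $y^2$, and only the ends of the interval need to be examined.

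## IV. Analytical Approach: From Two Test Functions to Universal Bounds

### A. Speed of Polarization for the BEC

Throughout, $\lambda=0.824$. The following one-variable inequality is proved in the Appendix.

**Lemma 1.** *We have $TF\ge\lambda F$ on $[0,1]$.*

To bound $\mathbb E[H_n(1-H_n)]$ from below, we need a test function that is dominated by $u$. A truncation provides one with the same $\lambda$.

**Lemma 2.** *There is a concave function $f$ on $[0,1]$, positive on $(0,1)$, such that $f\le u$ and $Tf\ge\lambda f$.*

*Proof.* As $z\to0$, we have $F(2z-z^2)/F(z)\to2^{3/4}$ and $u(2z-z^2)/u(z)\to2$. Both limits exceed $2\lambda$. Choose $\eta\in(0,\frac12)$ so that both ratios are at least $2\lambda$ on $(0,\eta]$. Then choose $c>0$ so that $cF\le u$ on $[\eta^2,1-\eta^2]$, and set
$$f=\min(cF,u).$$
The function $F$ is increasing and concave in $u\in[0,\frac14]$, so it is concave in $z$ and positive on $(0,1)$. The same then holds for $f$.

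For $z\le\eta$ we have $Tf(z)\ge\frac12f(2z-z^2)\ge\lambda f(z)$. The case $z\ge1-\eta$ follows by the symmetry $z\mapsto1-z$. For the remaining $z$, the points $z^2$, $z$ and $2z-z^2$ lie in $[\eta^2,1-\eta^2]$, where $f=cF$, and Lemma 1 applies. ∎

### B. Speed of Polarization for General BMS Channels

Concavity extends the lower bound to all BMS channels, as in [2], [3].

**Lemma 3.** *If $I(W)\in(0,1)$, there is a $\gamma>0$, depending only on $I(W)$, such that $\mathbb E[H_n(1-H_n)]\ge\gamma\lambda^n$ for all $n\ge0$.*

*Proof.* Since $f$ is concave, $f(h-t)+f(h+t)$ is nonincreasing in $t\ge0$. Hence (2) gives
$$\mathbb E[f(H_{n+1})\mid W_n]\ge Tf(H_n)\ge\lambda f(H_n).$$
Iterate, use $f\le u$, and take $\gamma=f(1-I(W))$. ∎

In the other direction we work with $Z_n$ and $g$.

**Lemma 4.** *For every BMS channel and all $n\ge0$, we have $\mathbb E[Z_n(1-Z_n)]\le(8/9)^n$.*

*Proof.* Since $z(1-z)\le g(z)\le1$, it suffices by (3) to show that
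$$g(z^2)+g(y)\le\tfrac{16}{9}\,g(z)\qquad\text{whenever }\ z\sqrt{2-z^2}\le y\le2z-z^2. \tag{5}$$
This is trivial for $z\in\{0,1\}$, so let $0<z<1$. AM–GM applied to $\frac a2,\frac a2,\frac{4b}{27}$ gives
$$a^{2/3}b^{1/3}\le a+\tfrac4{27}b\qquad(a,b\ge0). \tag{6}$$
Therefore
$$\frac{g(z^2)}{g(z)}=(z+z^3)^{2/3},\qquad \frac{g(y)}{g(z)}\le\frac{1-y^2}{1-z^2}+\frac4{27}\,\frac{y^2}{z^2}.$$
The last expression is affine in $y^2$, and its slope is nonpositive exactly when $z^2\ge\frac4{31}$.

*Case I ($z^2\ge\frac4{31}$).* The worst value is $y^2=z^2(2-z^2)$, which gives
$$\frac{g(y)}{g(z)}\le1-z^2+\frac4{27}(2-z^2)=\frac{35-31z^2}{27}.$$
Apply AM–GM to $18z^2$, $\frac{13}2(1+z^2)$, $\frac{13}2(1+z^2)$. As $18\cdot(\frac{13}2)^2>9^3$, we get
$$(z+z^3)^{2/3}\le\frac{13+31z^2}{27}.$$
The two bounds add up to $\frac{48}{27}=\frac{16}9$.

*Case II ($z^2<\frac4{31}$, so $z<\frac25$).* The worst value is $y=2z-z^2$, which gives
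$$\frac{g(y)}{g(z)}\le1-z^2\,\frac{3-z}{1+z}+\frac4{27}(2-z)^2.$$
By (6), $(z+z^3)^{2/3}\le z+z^3+\frac4{27}$. The two bounds add up to
$$\frac{47}{27}+\frac{11}{27}z-z^2\Big(\frac{3-z}{1+z}-\frac4{27}-z\Big).$$
The bracket is at least $\frac{13}7-\frac4{27}-\frac25>\frac54$, and $\frac{11}{27}z-\frac54z^2\le\frac15\big(\frac{11}{27}\big)^2<\frac1{27}$. This proves (5). ∎

### C. Universal Bounds on the Scaling Behavior

#### 1) Universal Lower Bounds

As in [2], reliability is measured here by the first sum in (4).

**Theorem 5.** *Let $W$ be a BMS channel with $I(W)\in(0,1)$, and let $\mu=3.579$. There is a $\gamma>0$, depending only on $I(W)$, such that for every $P_{\rm e}>0$ the condition $\sum_{i\in\mathcal I_{N,R}}E(W_N^{(i)})\le P_{\rm e}$ implies*
$$I(W)-R\ \ge\ \gamma N^{-1/\mu}-4\sqrt{P_{\rm e}/N}. \tag{7}$$

This contains both forms of the lower bound stated in [2].

(i) With $P_{\rm e}=(\gamma/8)^2$ and $\alpha=\gamma/3$, it gives $R<I(W)-\alpha N^{-1/\mu}$ for every $N$.

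(ii) Let $P_{\rm e}$ be arbitrary, and let $R<I(W)$ be the exact rate of the code, so that $NR$ is an integer. For $N$ above a threshold determined by $\gamma$ and $P_{\rm e}$, the right side of (7) is at least $\frac\gamma2N^{-1/\mu}$. Below the threshold there are only finitely many pairs $(N,R)$. Hence $N\ge\alpha'/(I(W)-R)^{\mu}$, where $\alpha'>0$ depends only on $P_{\rm e}$ and $I(W)$. By (4), the same holds if the sum of the Bhattacharyya parameters is at most $P_{\rm e}$.

*Proof of Theorem 5.* Let $A$ be the event that the index of $W_n$ lies in $\mathcal I_{N,R}$. Both on $A$ and off $A$,
$$1-H_n\ \ge\ \mathbf 1_A+H_n(1-H_n)-2H_n\mathbf 1_A .$$
Take expectations. The left side becomes $I(W)$, and $\Pr(A)\ge R$. By Lemma 3, the second term contributes at least $\gamma\lambda^n$. This is at least $\gamma N^{-1/\mu}$, because $\mu\ln(1/\lambda)=0.6928\ldots<\ln2$. Finally, by (1) and Jensen's inequality,
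$$\mathbb E[H_n\mathbf 1_A]\le2\sqrt{\mathbb E[E(W_n)\mathbf 1_A]}\le2\sqrt{P_{\rm e}/N}.\qquad∎$$

#### 2) Universal Upper Bounds

**Theorem 6.** *Let $W$ be a BMS channel, and suppose that for some $\beta,\rho>0$,*
$$\mathbb E[Z_n(1-Z_n)]\le\beta2^{-\rho n}\qquad\text{for all }n\ge0. \tag{8}$$
*Let $0<r<\min(\rho,1)$ and $P_{\rm e}\in(0,1]$. There is a constant $C\ge1$, depending only on $\beta,\rho,r,P_{\rm e}$, such that $R\le I(W)-CN^{-r}$ implies $\sum_{i\in\mathcal I_{N,R}}Z(W_N^{(i)})\le P_{\rm e}$.*

We record the consequences before giving the proof. Write $d=I(W)-R>0$. After rounding up to a power of two, some block-length $N\le2(C/d)^{1/r}$ suffices.

(i) The corresponding theorem of [2] assumes $\mathbb E[(Z_n(1-Z_n))^\alpha]\le\beta2^{-\rho n}$ for some $\alpha\in(0,1)$, which implies (8). The choice $r=\rho/(1+\rho)$ gives
$$\log N\le\Big(1+\frac1\rho\Big)\log\frac1d+O(1).$$
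This is the bound of [2], with a constant in place of its term $c\,(\log\log\frac4d)^2$. That the summand $1$ in the exponent can be avoided was first shown in [5].

(ii) Lemma 4 gives (8) with $\beta=1$ and $\rho=\log\frac98$. Since $(9/8)^6>2$, we may take $r=\frac16$.

**Corollary 7.** *For every $P_{\rm e}>0$ there is a constant $C'$ such that, for every BMS channel $W$ and every $R<I(W)$, some block-length*
$$N\le\frac{C'}{(I(W)-R)^6}$$
*makes both sums in (4), and hence the SC block error probability, at most $P_{\rm e}$.*

*Proof of Theorem 6.* Choose $\varepsilon>0$ with $r+3\varepsilon<\min(\rho,1)$, and put $\theta=r+2\varepsilon$. Since $\varepsilon<1-\theta$, there is a $\delta\in(0,\frac14]$ with $\delta^\varepsilon+2^\varepsilon\le2^{1-\theta}$. Define $\varphi(z)=z^\varepsilon\,\mathbf 1_{\{z\le1/2\}}$. We claim that
$$\mathbb E[\varphi(Z_{n+1})\mid W_n]\le2^{-\theta}\varphi(Z_n)+\frac4\delta\,Z_n(1-Z_n). \tag{9}$$
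Write $z=Z_n$ and use (3).

- If $z\le\delta$, the left side is at most $\frac12\big(z^{2\varepsilon}+(2z)^\varepsilon\big)\le2^{-\theta}\varphi(z)$.
- If $\delta<z\le\frac34$, it is at most $1\le\frac4\delta z(1-z)$.
- If $z>\frac34$, it vanishes, because $Z_{n+1}\ge z^2>\frac12$.

By (8) and (9), the sequence $2^{\theta n}\mathbb E[\varphi(Z_n)]$ grows by at most $\frac{8\beta}\delta2^{-(\rho-\theta)n}$ from $n$ to $n+1$. These increments are summable and the first term is at most $1$. Hence $\mathbb E[\varphi(Z_n)]\le C_1N^{-\theta}$, where $C_1\ge1$ depends only on $\beta,\rho,r$.

Now let $\tau=(P_{\rm e}/(2N))^2$. By (1), and by considering in turn $Z_n\le\tau$, $\tau<Z_n\le\frac12$ and $Z_n>\frac12$,
$$1-H_n\le1-Z_n^2\le\mathbf 1_{\{Z_n\le\tau\}}+\tau^{-\varepsilon}\varphi(Z_n)+3Z_n(1-Z_n).$$
Taking expectations yields
$$I(W)\le\Pr(Z_n\le\tau)+CN^{-r},\qquad C=C_1(2/P_{\rm e})^{2\varepsilon}+3\beta .$$
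If $R\le I(W)-CN^{-r}$, then at least $\lceil NR\rceil$ sub-channels satisfy $E\le Z\le\tau$. Every good index therefore has $E\le\tau$, and by (1) it has $Z\le2\sqrt\tau=P_{\rm e}/N$. Summing over the good indices completes the proof. ∎

## V. Conclusion

Theorems 5 and 6 and Corollary 7 give the scaling bounds of [2] for all BMS channels, with the exponents $3.579$ and $6$. The only numerical work is the four-row table in the Appendix and the value of $\ln 0.824$.

We have not reproved the intermediate estimate $\rho=0.202$ of [2]. It is not needed, because Theorem 6 turns the weaker value $\log\frac98$ into any exponent above $1/\log\frac98\approx5.885$. The computer-assisted exponents of [5] and [6] remain smaller, and it would be interesting to know how closely a proof by hand can approach them.

## Appendix: Proof of Lemma 1

By symmetry and continuity we may assume $0<z\le\frac12$. On $[0,\frac12]$ we use $u=z(1-z)\in[0,\frac14]$ as the variable. Put
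$$s(z)=z+z^2,\qquad\psi(z)=s(z)^{3/4},\qquad S(u)=\psi(z)+\psi(1-z).$$
We have $u(z^2)=u\,s(z)$, $\;u(2z-z^2)=u\,s(1-z)$ and $s(z)+s(1-z)=2(1-u)$. Hence
$$2(TF-\lambda F)=u^{3/4}\big(S(u)-Q(u)\big),$$
where
$$Q(u)=2\lambda+\tfrac34u^{1/4}(1-\lambda-u)=1.648+0.132\,u^{1/4}-0.75\,u^{5/4}.$$
We show that $S$ and $Q$ are both concave, and then separate them by four line segments.

*Step 1: Concavity.* The function $Q$ is concave term by term. For $S$, the relations $(s')^2=1+4s$ and $s''=2$ give
$$(s^a)''=2a(2a-1)s^{a-1}+a(a-1)s^{a-2}.$$
Applying this twice,
$$\psi''=\tfrac34s^{-1/4}-\tfrac3{16}s^{-5/4},\qquad\psi''''=\tfrac9{256}\,s^{-13/4}\,(16s^2-40s-15).$$
The last expression is negative for $0<s\le2$, so $\psi''$ is concave on $(0,1]$. For $0<z<\frac12$,
$$-\frac{dS}{du}=\frac{\psi'(1-z)-\psi'(z)}{1-2z}$$
is the average of $\psi''$ over $[z,1-z]$. As $u$ increases, this interval shrinks about its center, so the average of the concave function $\psi''$ does not decrease. Thus $S$ is concave.

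*Step 2: Four tangents.* Being concave, $Q$ lies below its tangent at any point $u=w^4>0$:
$$Q(u)\le\Big(1.648+0.099\,w+\tfrac3{16}w^5\Big)+\Big(\frac{0.033}{w^3}-\tfrac{15}{16}w\Big)u .$$
In each row of the table, $\ell$ is this tangent with both coefficients rounded up, so $Q\le\ell$. The values of $\ell$ are rounded up. The values of $S=(z+z^2)^{3/4}+((1-z)(2-z))^{3/4}$ are rounded down.

| range of $z$ | range of $u$ | $w$ | $\ell(u)$ | $\ell$ at the two ends | $S$ at the two ends |
|---|---|---|---|---|---|
| $[0,\frac1{40}]$ | $[0,\ 0.024375]$ | $0.32$ | $1.6804+0.708u$ | $1.6804,\ 1.6977$ | $1.6817,\ 1.6987$ |
| $[\frac1{40},\frac1{10}]$ | $[0.024375,\ 0.09]$ | $1/2$ | $1.7034-0.204u$ | $1.6985,\ 1.6851$ | $1.6987,\ 1.6863$ |
| $[\frac1{10},\frac15]$ | $[0.09,\ 0.16]$ | $3/5$ | $1.7220-0.409u$ | $1.6852,\ 1.6566$ | $1.6863,\ 1.6574$ |
| $[\frac15,\frac12]$ | $[0.16,\ 0.25]$ | $2/3$ | $1.7387-0.513u$ | $1.6567,\ 1.6105$ | $1.6574,\ 1.6118$ |

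In every row, $S\ge\ell$ at both ends of the range. Since $S$ is concave, $S\ge\ell\ge Q$ on the whole range. The four ranges cover $[0,\frac14]$. ∎

## References

[1] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 7, pp. 3051–3073, 2009.

[2] S. H. Hassani, K. Alishahi, and R. Urbanke, "Finite-length scaling for polar codes," arXiv:1304.4778.

[3] A. Goli, S. H. Hassani, and R. Urbanke, "Universal bounds on the scaling behavior of polar codes," arXiv:1205.2876.

[4] D. Goldin and D. Burshtein, "Improved bounds on the finite length scaling of polar codes," arXiv:1307.5510.

[5] M. Mondelli, S. H. Hassani, and R. Urbanke, "Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors," arXiv:1501.02444.

[6] H.-P. Wang, T.-C. Lin, A. Vardy, and R. Gabrys, "Sub-4.7 scaling exponent of polar codes," arXiv:2204.11683.

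[7] V. Guruswami and P. Xia, "Polar codes: Speed of polarization and polynomial gap to capacity," arXiv:1304.4321.

[8] J. Błasiok, V. Guruswami, P. Nakkiran, A. Rudra, and M. Sudan, "General strong polarization," arXiv:1802.02718.

[9] H. D. Pfister and R. Urbanke, "Near-optimal finite-length scaling for polar codes over large alphabets," arXiv:1605.01997.

[10] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.
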